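\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Superpolynomially Small Gate Error in the Tunable Coupling Architecture\\ of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we prove that flux pulses alone can remove the spectator errors of a controlled--Z gate to every order in the coupling, in a tunable-coupler circuit of any size. Let $\lambda$ be the largest dimensionless coupling constant. First, we construct pulses that perform parallel controlled--Z gates with coherent error at most $\exp[-c_0\ln^2(1/\lambda)]$ per gate, in a time asymptotically equal to that of the uncorrected resonant gate. The bound is independent of the number of qubits, holds for every spectator state, and includes leakage and counter-rotating terms. Second, we show that the same pulses work for all values of the spectator couplings below $\lambda$, so these couplings need no calibration. Lastly, we show that in any fixed circuit with known and sufficiently weak couplings, the coherent error can be made exactly zero. The results are asymptotic in $\lambda$, and we do not evaluate their constants for present devices.
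\end{abstract}

\maketitle

\section{Introduction}

Tunable couplers \cite{yan} are a leading route to fast controlled--Z (CZ) gates between superconducting qubits. A recent experiment on an 84-qubit processor reached a CZ fidelity above $99.9\%$, with a coherent error of $7\times10^{-5}$ \cite{zhang}. However, the capacitive couplings in such a processor are never switched off. Every gate therefore acts in the presence of spectator elements, which cause leakage, unwanted exchange, and conditional phases on two or more qubits.

Baek \emph{et al.} \cite{baek} quantified this effect by simulating a chain of four qubits and three couplers. Their best pulse, the adiabatic pulse of Ref.~\cite{chu}, gave a 40~ns gate with an error of order $10^{-6}$ for an isolated pair, but of order $10^{-4}$ in the chain. They also found that the pulse had to be optimized again when spectators were added, and that the error peaks at resonances. Spectator errors remain visible in recent simulations \cite{orell}.

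Regarding remedies, static ZZ interactions can be suppressed by the choice of idle parameters \cite{heunisch23,fors}. Selected leakage channels of an isolated pair can be cancelled by analytic flux corrections \cite{heunisch26,georgiadis}, for example through the Magnus-based method of Ref.~\cite{ribeiro}. For many qubits, frequency modulation suppresses exchange crosstalk through second order \cite{chenwang}. Closest to our goal, Yang, Liu, and Li \cite{yang} optimized flux pulses for parallel CZ gates that are insensitive to unknown crosstalk at leading order. Tensor-network optimization has produced robust gates on 50 qubits with transverse drives \cite{le}. These results are either numerical or limited to a low perturbative order.

Methods of arbitrary order exist, but they need controls that a flux line does not supply. Dynamically corrected gates \cite{klv,kim} need a control group that averages the error away, whereas flux pulses commute with the anharmonicity and with every ZZ term. Nilpotent steering \cite{lafferriere} and the Floquet synthesis of Lie polynomials \cite{onorati} assume that the amplitude of each generator can be prescribed. In a transmon circuit, a coupling cannot be turned off, and the sidebands created by the anharmonicity cannot be run backward.

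With this background, this paper shows that flux control nevertheless suffices at all orders. To our knowledge, this is the first bound for this architecture that is both smaller than every power of the coupling and independent of the system size. The main step is a construction that doubles the order of a pulse at a controlled cost in time. We borrow the use of iterated integrals from Ref.~\cite{lafferriere}. The idea of building better gates from imperfect ones comes from Ref.~\cite{klv} and from inverse-free compilation \cite{bouland}.

In section \ref{sec:model}, we introduce the Hamiltonian, the assumptions, and the target gate. In section \ref{sec:results}, we state and prove the error bounds and discuss their consequences. Section \ref{sec:conclusion} summarizes the results and their limitations.

\section{\label{sec:model}Model}

We place $N$ elements, qubits and couplers, on the sites of a graph of maximum degree $z$, and keep $d\ge3$ levels of each. With $\hbar=1$ and $n_v=a_v^\dagger a_v$, the Hamiltonian is
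\begin{equation}\label{eq:H}
\begin{split}
H(t)={}&\sum_v\Big[\omega_v(t)n_v+\frac{\eta_v}{2}n_v(n_v-1)\Big]\\
&-\sum_{e=(v,w)}r_e\sqrt{\omega_v\omega_w}\,(a_v-a_v^\dagger)(a_w-a_w^\dagger).
\end{split}
\end{equation}
This is the model of Ref.~\cite{baek}, where $d=3$ and the edges join nearest and next-nearest neighbors. We assume $|r_e|\le\lambda$ and $-\eta_{\max}\le\eta_v<0$. The only controls are the frequencies $\omega_v(t)$. Each stays in a tuning interval $I_v\subset[\omega_{\min},\omega_{\max}]$, with $\omega_{\min}>0$. To describe relaxation and dephasing, we allow a Lindblad generator on each site, of completely bounded norm at most $\Gamma$.

We work in the interaction picture of the first line of Eq.~\eqref{eq:H}, with the bare states as computational states. Returning to the laboratory frame adds only known single-element phases. With $\theta_v(t)=\int_0^t\omega_v$,
\begin{equation}\label{eq:HI}
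\begin{split}
H_I(t)&=\sum_\ell r_e\big[f_\ell(t)X_\ell+\mathrm{h.c.}\big],\\
f_\ell(t)&=\sqrt{\omega_v\omega_w}\;e^{i(\theta_v+\sigma\theta_w+\nu t)}.
\end{split}
\end{equation}
Here a \emph{channel} $\ell=(e,\sigma,\nu)$ consists of an oriented edge $e=(v,w)$, a sign $\sigma$, and a value $\nu$ of $j\eta_v+\sigma k\eta_w$ with $0\le j,k\le d-2$. The operator $X_\ell$ is the part of $a_v^\dagger a_w$ (for $\sigma=-1$) or of $-a_v^\dagger a_w^\dagger$ (for $\sigma=+1$) in which $v$ makes the transition $j\to j+1$ and $w$ moves between $k$ and $k+1$, summed over all $(j,k)$ with that $\nu$. At constant frequencies, $f_\ell$ oscillates at $\Omega_\ell=\omega_v+\sigma\omega_w+\nu$.

The gates act on disjoint \emph{active triples} $(q,c,q')$, where $c$ couples the qubits $q$ and $q'$. We call $(q,c)$ and $(q',c)$ active edges, and assume that their couplings are known and lie in $[\rho\lambda,\lambda]$ for a fixed $\rho>0$. No two active couplers share an edge. Two further conditions, with a margin $\gamma>0$, express that the device is free of frequency collisions.

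(i) There are idle frequencies $\bar\omega_v$, with $[\bar\omega_v-\gamma,\bar\omega_v+\gamma]\subset I_v$, at which
\begin{equation}\label{eq:gap}
|\Omega_\ell|,\quad|\Omega_\ell-2\bar\omega_v|,\quad\big||\Omega_\ell|-|\Omega_{\ell'}|\big|\ \ge\gamma.
\end{equation}
In Eq.~\eqref{eq:gap}, $v$ is the first site of $\ell$, and $\ell'\ne\ell$ is any channel whose edge shares a site with that of $\ell$.

(ii) Each active coupler can be tuned to $\bar\omega_q$ and to $\bar\omega_{q'}+\eta_{q'}$. At either frequency, with its neighbors idle, exactly one of its channels is resonant and the others have $|\Omega_\ell|\ge\gamma$.

The frequencies and anharmonicities of Ref.~\cite{baek} satisfy these conditions with $\gamma/2\pi=20$~MHz, provided that the central coupler can be tuned down to $4.7$~GHz. Table \ref{tab} lists their idle channel frequencies. A larger lattice satisfies (i) with a size-independent $\gamma$ if it repeats a generic finite pattern in which sites within graph distance two have different labels, because Eq.~\eqref{eq:gap} then only has to avoid finitely many hyperplanes. Our proofs do not require periodicity.

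\begin{table}[tb]
\centering\footnotesize
\begin{tabular}{c l l}
\hline\hline
Edge & $\sigma=-1$ & $\sigma=+1$\\ \hline
Q0--C0 & 2.53, 2.78, 2.83, 3.08 & 12.33, 12.58, 12.63, 12.88\\
Q1--C0 & 1.88, 2.13, 2.18, 2.43 & 12.98, 13.23, 13.28, 13.53\\
Q1--C1 & 1.91, 2.16, 2.21, 2.46 & 13.01, 13.26, 13.31, 13.56\\
Q2--C1 & 2.61, 2.86, 2.91, 3.16 & 12.31, 12.56, 12.61, 12.86\\
Q2--C2 & 2.45, 2.70, 2.75, 3.00 & 12.15, 12.40, 12.45, 12.70\\
Q3--C2 & 1.83, 2.08, 2.13, 2.38 & 12.77, 13.02, 13.07, 13.32\\
Q0--Q1 & 0.35, 0.65, 0.95 & 10.15, 10.45, 10.75\\
Q1--Q2 & 0.40, 0.70, 1.00 & 10.10, 10.40, 10.70\\
Q2--Q3 & 0.32, 0.62, 0.92 & 10.02, 10.32, 10.62\\
C0--C1 & 0.03, 0.22, 0.28 & 15.19, 15.44, 15.69\\
C1--C2 & 0.09, 0.16, 0.41 & 15.06, 15.31, 15.56\\
\hline\hline
\end{tabular}
\caption{Idle values of $|\Omega_\ell|/2\pi$ in GHz for the parameters of Ref.~\cite{baek}. Qubits Q0--Q3 are at 5.05, 5.70, 5.00, and 5.62~GHz, with anharmonicity $-0.30$~GHz. Couplers C0--C2 are at 7.83, 7.86, and 7.70~GHz, with anharmonicity $-0.25$~GHz.}
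\label{tab}
\end{table}

Next, we specify the target, which is the known resonant sequence through an intermediate mode \cite{strauch,mariantoni}. It has three stages, each generated by $r_e(\xi X_\ell+\mathrm{h.c.})$ for one channel per triple, with a real amplitude $\xi$.
\begin{enumerate}
\item The channel $((q,c),-,0)$ acts for a time $t$ with $r_e\xi t=\pi/2$. This moves the excitation of $q$ into the empty coupler.
\item The channel $((q',c),-,\eta_{q'})$ acts with $\sqrt2\,r_e\xi t=\pi$. Since the anharmonicities are negative, its only transition with at most two excitations is $\ket{1_{q'}1_c}\leftrightarrow\ket{2_{q'}0_c}$. The state $\ket{1_{q'}1_c}$ thus acquires the sign $-1$.
\item The first stage is repeated with $\xi\to-\xi$.
\end{enumerate}
Let $V$ be the resulting unitary. It is a CZ gate on each active pair whose coupler starts empty, and it is the identity on all spectators. On resonance, the available amplitude is $G_\ell=\sqrt{\omega_v\omega_w}$. Let $g$ and $g'$ be the smallest values of $r_eG_\ell$ in stages 1 and 2, respectively. The duration of the uncorrected sequence is then
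\begin{equation}
T_0=\frac{\pi}{g}+\frac{\pi}{\sqrt2\,g'},
\end{equation}
which is of order $1/\lambda$.

We fix a unit of time. The symbols $C$, $c_0$, $a$, and $\lambda_0$ denote positive constants that depend only on $d$, $z$, $\gamma$, $\rho$, $\omega_{\min}$, $\omega_{\max}$, and $\eta_{\max}$. The value of $C$ may change from line to line.

\section{\label{sec:results}Results \& Discussions}

Let $\Phi^\dagger$ denote the Heisenberg evolution of the full system over the gate. Our two results are the following.

\begin{theorem}\label{thm:main}
For $\lambda\le\lambda_0$ and any $N$, there are continuous pulses $\omega_v(t)\in I_v$, with $|\dot\omega_v|\le C$ and duration
\begin{equation}
T\le\Big(1+\frac{C}{\ln(1/\lambda)}\Big)T_0,
\end{equation}
such that every operator $O$ on a set $A$ of sites satisfies
\begin{equation}\label{eq:main}
\|\Phi^\dagger(O)-V^\dagger OV\|\le C\,8^{|A|}\big[e^{-c_0\ln^2(1/\lambda)}+\Gamma T\big]\|O\|.
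\end{equation}
The pulses do not depend on the couplings $r_e$ of the inactive edges.
\end{theorem}

\begin{theorem}\label{thm:exact}
Fix a finite circuit with known couplings $r_e=\lambda\rho_e$, and let $\Gamma=0$ and $\epsilon>0$. For all sufficiently small $\lambda$, there are pulses $\omega_v(t)\in I_v$ of duration $T\le(1+\epsilon)T_0$ whose evolution equals $V$ on the whole Hilbert space.
\end{theorem}

To obtain the gate error from Eq.~\eqref{eq:main}, take $A$ to be an active triple and $O$ the projector onto its ideal output. The bound then applies to the infidelity of every input state, including leakage, for every state of the spectators. In particular, it bounds the average gate error $1-F_{CZ}$. Taking $A$ to be a spectator bounds the disturbance of that spectator.

The proof has three parts. We first control the average of Eq.~\eqref{eq:HI}, then cancel all higher orders, and finally bound the remainder.

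\emph{First-order control.} Splitting $f_\ell$ into real and imaginary parts gives
\begin{equation}
H_I=\sum_iu_i(t)\,r_{e(i)}Y_i,\qquad|u_i|\le\omega_{\max}.
\end{equation}
Here $Y_i$ is $X_\ell+X_\ell^\dagger$ or $i(X_\ell-X_\ell^\dagger)$, and $e(i)$ is its edge. We call the indices $i$ \emph{letters}. Each edge has at most $J=4(d-1)^2$ letters.

A \emph{step} is a pulse on an interval $[t_0,t_0+\tau]$ with $\omega_v=\bar\omega_v$ and $\theta_v\equiv\bar\omega_vt\pmod{2\pi}$ at both ends. Steps can therefore be concatenated. The \emph{rate} of a step is the vector $x=\tau^{-1}\int u\,dt$. We call $x$ \emph{$\kappa$-resonant} if, for each active coupler, it has an amplitude $|\xi|\le\kappa G_\ell$ on one of the two channels in (ii), and all its other components vanish.

\begin{lemma}\label{lem:first}
There are constants $\beta_0$, $\tau_*$, and $\Lambda$ such that the following steps exist for every $t_0$ and every $\tau\ge\tau_*$.

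(a) A step of each rate $\|x\|_\infty\le\beta_0$. Its control $u$ is $\Lambda$-Lipschitz in $x$, in the supremum norm over letters and times.

(b) A step of each $(1-\tau_*/\tau)$-resonant rate.
\end{lemma}

\begin{proof}
(a) We use one parametric tone \cite{strand} per channel. Set $\theta_v=\bar\omega_vt+\phi_v$ modulo $2\pi$, with
\begin{equation}
\phi_v(t)=2\sin^2\frac{\pi(t-t_0)}{\tau}\sum_\ell\big(\alpha_\ell e^{-i\Omega_\ell t}+\mathrm{c.c.}\big).
\end{equation}
The sum runs over the channels whose first site is $v$, and $\Omega_\ell$ takes its idle value. For small $\|\alpha\|_\infty$, this is a step inside the tuning intervals. Let $\mu_\ell(\alpha)$ be the time average of $f_\ell$. After an integration by parts, its term linear in $\alpha$ is
\begin{equation*}
\frac{i\sqrt{\bar\omega_v\bar\omega_w}}{\tau}\int e^{i\Omega_\ell t}\Big[\Big(1-\frac{\Omega_\ell}{2\bar\omega_v}\Big)\phi_v+\Big(\sigma-\frac{\Omega_\ell}{2\bar\omega_w}\Big)\phi_w\Big]dt.
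\end{equation*}
By Eq.~\eqref{eq:gap}, every contribution oscillates at a frequency of at least $\gamma$, except that of $\alpha_\ell$. Hence
\begin{equation*}
\mu(\alpha)=\mu(0)+D\alpha+\mathcal R(\alpha),\qquad\|\mu(0)\|_\infty\le C/\tau.
\end{equation*}
The matrix $D$ is diagonal, with entries $i\sqrt{\bar\omega_v\bar\omega_w}\,(1-\Omega_\ell/2\bar\omega_v)$ that are bounded away from zero. Each $\mu_\ell$ depends on a bounded number of tones and has bounded second derivatives. Thus $\mathcal R$ has Lipschitz constant at most $C(\|\alpha\|_\infty+1/\tau)$. For small $\beta_0$ and large $\tau$, the map $\alpha\mapsto D^{-1}[x-\mu(0)-\mathcal R(\alpha)]$ is a contraction of a small ball. Its fixed point has rate $x$ and is Lipschitz in $x$.

(b) Ramp each active coupler to its resonance in a fixed time $t_r$. Take $t_r$ long enough that the shape of the ramp can shift $\theta_c$ by any angle, and use this freedom to give $f_\ell$ the phase of $\xi$. Hold the coupler there for the time $\tau|\xi|/G_\ell$. Then ramp it back in the time $t_r$, restoring $\theta_c\equiv\bar\omega_ct$, and let it idle until $t_0+\tau-\tau'$.

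The holds contribute exactly $\tau x$ to the resonant components of $\int u$. Every other contribution is bounded by a constant, because it comes from a ramp or from an interval on which $|\Omega_\ell|\ge\gamma$. For a large enough constant $\tau'$, a final step of type (a) and length $\tau'$ cancels these contributions. We take $\tau_*=\tau'+2t_r$.
\end{proof}

All later pulses are concatenations of these steps. They therefore obey the stated bounds on amplitude and slope.

\emph{Higher orders.} To treat all couplings at once, we replace $-ir_{e(i)}Y_i$ by a symbol $y_i$. The only relations are $y_iy_j=y_jy_i$ when $e(i)$ and $e(j)$ share no site. A \emph{word} is a product of symbols modulo these relations. The norm $\|\cdot\|$ of a series is the sum of the absolute values of its coefficients, and it is submultiplicative. We identify a vector $x$ with $\sum_ix_iy_i$.

The \emph{signature} of a pulse is its formal Dyson series,
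\begin{equation}
\mathsf S=\sum_{k\ge0}\int_{t_1>\dots>t_k}u(t_1)\cdots u(t_k).
\end{equation}
It does not involve the $r_e$, and it is multiplicative under concatenation. A step of rate $x$ and duration $\tau$ has \emph{order $m$} if $\mathsf S$ agrees with $e^{\tau x}$ in all degrees below $m$. The steps of Lemma \ref{lem:first} have order 2.

We use two classical facts \cite{chen,reutenauer}. First, the logarithm of a product of signatures and exponentials of Lie elements is a Lie series, that is, a sum of nested commutators. Second, the Dynkin--Specht--Wever formula writes a Lie element $b=\sum_wb_ww$ as
\begin{equation}\label{eq:dsw}
b=\sum_{w=y_{i_1}\cdots y_{i_k}}\frac{b_w}{k}\,\ad y_{i_1}\cdots\ad y_{i_{k-1}}\,y_{i_k}.
\end{equation}
Both facts pass from the free algebra to ours. For Eq.~\eqref{eq:dsw}, the reason is that exchanging two adjacent commuting symbols does not change the nested commutator.

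Fix $m\ge2$ and discard all degrees from $2m$ upward. A \emph{cluster} is a connected set of fewer than $2m$ edges. A nested commutator vanishes unless its edges are connected. Hence every Lie element is a sum $b=\sum_Sb_S$ over clusters, where the Lie element $b_S$ collects the words whose edge set is exactly $S$. We put $|b|=\max_S\|b_S\|$.

A site lies in at most $C^m$ clusters, because a cluster can be traversed by a walk of fewer than $4m$ edges. The clusters can therefore be colored with $C^m$ colors so that clusters of equal color share no site.

\begin{lemma}\label{lem:span}
Let $S$ be a cluster. Let $i$ range over its letters, and let $W$ range over the products of at most $2m-2$ factors $e^{y_j}$ with letters $j$ of $S$. There are at most $C^m$ pairs $(W,i)$. Every Lie element $b$ in the letters of $S$ can be written as
\begin{equation}\label{eq:span}
b=\sum_{W,i}s_{W,i}\,Wy_iW^{-1},\qquad\sum_{W,i}|s_{W,i}|\le16^m\|b\|,
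\end{equation}
with coefficients that are linear in $b$.
\end{lemma}

\begin{proof}
The operator $Z_j=\Ad e^{y_j}-1$ raises the degree. Thus any product of more than $2m-2$ such operators annihilates $y_i$. Substitute $\ad y_j=\sum_{k\ge1}(-1)^{k+1}Z_j^k/k$ into Eq.~\eqref{eq:dsw}. Each nested commutator becomes a sum of at most $2^{2m-2}$ products of the $Z_j$, with coefficients of modulus at most one. Each product expands into at most $2^{2m-2}$ terms $\pm\Ad W$. This gives Eq.~\eqref{eq:span}.

To count the $W$, use the Cartier--Foata normal form \cite{cartier}. It writes a word as a sequence of layers of distinct commuting letters, where each letter after the first layer shares a site with a letter of the preceding layer. The first layer is a subset of at most $2mJ$ letters. Each letter offers at most $2zJ$ candidates for the next layer. A word of length below $2m$ is thus specified by at most $2mJ+4mzJ$ binary choices.
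\end{proof}

The next lemma is the central step. It gives any order at a cost that is only exponential in the order, with almost no loss of speed.

\begin{lemma}\label{lem:order}
Let $K\ge4$ be a power of two, and put $\beta=\beta_0/2$. There is a duration $1\le\tau_K\le e^{aK}$ such that, for every start time, steps of order $K$ and duration $\tau_K$ exist for all rates $\|x\|_\infty\le\beta$ and for all $(1-2/K)$-resonant rates. For $\|x\|_\infty\le\beta$, the control is Lipschitz in $x$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the union of the cube $\|x\|_\infty\le\beta_0$ and the $(1-1/K)$-resonant rates. Define
\begin{equation*}
\kappa_2=1,\qquad\kappa_{2m}=\frac{\kappa_m}{1+1/(mK)},
\end{equation*}
so that $\kappa_m\ge1-1/K$. We show, for $m=2,4,\dots,K$, that steps of order $m$ and a common duration $\tau_m$ exist for all start times and all $x\in\kappa_m\mathcal X$. We also show that they are $(\Lambda/\kappa_m)$-Lipschitz in $x$ on the scaled cube. Lemma \ref{lem:first} gives the case $m=2$ with $\tau_2=K\tau_*$, where we may assume $\tau_*\ge1$. We now pass from $m$ to $2m$, discarding degrees from $2m$ upward.

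(1) \emph{The corrector.} For a Lie element $b$ with $|b|\le16^{-m}$, apply Lemma \ref{lem:span} to each $b_S$ and define
\begin{equation}\label{eq:Psi}
\Psi(b)=\prod_{\text{colors}}\ \prod_S\ \prod_{W,i}W\,e^{s_{S,W,i}\,y_i}\,W^{-1}.
\end{equation}
The middle product runs over the clusters of one color. These commute and can be treated in parallel. Hence $\Psi(b)$ is a product of $B\le C^m$ factors $e^{x/\beta}$ with $\|x\|_\infty\le\beta$. We pad with factors having $x=0$, so that $B$ is independent of $N$ and $B\ge2^m$.

Let $\pi_S$ be the homomorphism that sets all letters outside $S$ to zero. Only the at most $C^m$ clusters meeting $S$ contribute to $\pi_S\Psi(b)$. Since $\|Wy_iW^{-1}\|\le e^{4m}$, we have $\pi_S\Psi(b)=\prod_ke^{b^{(k)}}$, where the $b^{(k)}$ are linear in $b$ and
\begin{equation*}
\sum_kb^{(k)}=\pi_Sb,\qquad\sum_k\|b^{(k)}\|\le C^m|b|.
\end{equation*}
The function $\log\pi_S\Psi(b)-\pi_Sb$ therefore vanishes at $b=0$, and its derivative has norm at most $C^m|b|$ whenever $|b|\le C^{-m}$. We can thus fix $b_0=C^{-m}\le16^{-m}$ such that, on the ball $|b|\le b_0$,
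\begin{equation}\label{eq:ideal}
\begin{split}
&\|\pi_S\Psi(b)-1\|\le\tfrac14,\\
&\operatorname{Lip}_b\big[\log\pi_S\Psi(b)-\pi_Sb\big]\le\tfrac14.
\end{split}
\end{equation}

(2) \emph{The new step.} Let $P$ be a large integer, and let $x\in\kappa_{2m}\mathcal X$. First apply $mKPB$ steps of order $m$ and rate $[1+1/(mK)]x$. Then realize each of the $B$ factors of $\Psi(b)$ by $P$ steps of order $m$ with the corresponding rate. There are $n=PB(1+mK)$ steps in total, and their start times do not depend on $b$ or $x$.

Rescale all symbols by $y_i\to y_i/(P\beta\tau_m)$. If every step had its ideal signature, the total would be $\Psi(b)\Theta$, with $\Theta=e^{nx/(P\beta)}$. Our goal is to choose $b$ so that the actual signature $\mathsf S$ equals $\Theta$.

(3) \emph{Errors of the constituent steps.} Fix a cluster $S$. The bound $h=2mJ\omega_{\max}$ holds for $\|\pi_Su\|$ and for the restricted rates. Put
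\begin{equation*}
R=\frac{2nh}{P\beta}=\frac{2B(1+mK)h}{\beta}.
\end{equation*}
This number is independent of $P$, and $2^m\le R\le C^mK$. Take $P\ge h/\beta$.

The $j$th step, of rate $x_j$, has restricted signature $e^{\pi_Sx_j/(P\beta)}+E_j$, where $E_j$ contains only degrees $m$ and higher. The degree-$k$ term of either series has norm at most $(h/P\beta)^k/k!$. Consequently,
\begin{equation*}
\|E_j\|\le C\,(h/P\beta)^m.
\end{equation*}
By the induction hypothesis, the same bound holds for the Lipschitz constant of $E_j$ in $x_j$ on the cube.

Any product containing two of the $E_j$ has degree at least $2m$ and is discarded. Therefore
\begin{equation}
\pi_S(\mathsf S\Theta^{-1})=\pi_S\Psi(b)+\Delta,\qquad\Delta=\sum_{j=1}^nL_jE_jL_j'.
\end{equation}
Here $L_j$ and $L_j'$ are products of exponentials of degree-one elements whose norms sum to at most $R$. Such a product has norm at most $\sum_{k<2m}R^k/k!\le eR^{2m}$. Its Lipschitz constant in the rates $x_j$ is at most $CR^{2m+1}$. The rates themselves are $C^m$-Lipschitz in $b$ and $x$. Finally, $n(h/P\beta)^m=\tfrac12R\,(h/P\beta)^{m-1}$. Combining these bounds gives
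\begin{equation}\label{eq:Delta}
\|\Delta\|+\operatorname{Lip}_b\Delta+\operatorname{Lip}_x\Delta\le R^{Cm}P^{1-m},
\end{equation}
where $\operatorname{Lip}_x$ is needed only on the cube.

(4) \emph{The fixed point.} Since $m-1\ge m/2$, taking $P=\lceil R^{C'}\rceil$ with a large constant $C'$ makes Eq.~\eqref{eq:Delta} smaller than any prescribed $C^{-m}$. Consider the Lie element
\begin{equation*}
F(b,x)=\log(\mathsf S\Theta^{-1}).
\end{equation*}
Its component $F_S$ is obtained by keeping some of the words of $\log[\pi_S\Psi(b)+\Delta]$, which cannot increase the norm. By Eqs.~\eqref{eq:ideal} and \eqref{eq:Delta}, the map $b\mapsto b-F(b,x)$ is $\tfrac12$-Lipschitz on $|b|\le b_0$, and $|F(0,x)|\le b_0/2$. It therefore has a fixed point $b(x)$ in this ball. At the fixed point $F=0$, so $\mathsf S=\Theta$. Undoing the rescaling, we have a step of order $2m$, rate $x$, and duration $\tau_{2m}=n\tau_m$.

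On the cube, $b(x)$ has Lipschitz constant at most $2\operatorname{Lip}_xF$. For large $C'$, the rates in the corrector are thus 1-Lipschitz in $x$. The rate in the first part is $[1+1/(mK)]$-Lipschitz. The new step is therefore $(\Lambda/\kappa_{2m})$-Lipschitz, which closes the induction.

Each doubling multiplies the duration by $n\le(C^mK)^C$. Hence
\begin{equation*}
\tau_K\le K\tau_*\,C^KK^{C\log_2K}\le e^{aK}.
\end{equation*}
The ranges of rates follow from $\kappa_K\ge1-1/K$ and $(1-1/K)^2\ge1-2/K$.
\end{proof}

\emph{The gate error.} We now return to the physical system.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose the power of two $K$ with
\begin{equation*}
\frac{\ln(1/\lambda)}{4a}<K\le\frac{\ln(1/\lambda)}{2a}.
\end{equation*}
Then $\tau_K\le\lambda^{-1/2}$. Realize each stage of $V$ by the smallest number of steps from Lemma \ref{lem:order} that allows amplitudes $|\xi|\le(1-2/K)G_\ell$. In each triple, choose $\xi$ to give the required angle exactly. This is the only place where a coupling constant enters the pulse, and it is an active one. The duration satisfies
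\begin{equation*}
T\le\frac{T_0}{1-2/K}+3\tau_K,
\end{equation*}
which gives the stated bound.

We may assume $\Gamma T\le1$, since Eq.~\eqref{eq:main} is otherwise trivial. Consider one step and an operator $O'$ on $p$ sites. Each edge term of $H_I$ has norm at most $C\lambda$. The same holds for the ideal generator, which is the time average of $H_I$ over the step. A commutator with an edge term enlarges the support by at most one site, and a dissipator acts only on the current support. By the usual counting of nested commutators \cite{kuwahara}, the $k$th term in the Dyson series of the evolved $O'$ has norm at most
\begin{equation*}
\begin{split}
&\frac{p(p+1)\cdots(p+k-1)}{k!}\,[(C\lambda+\Gamma)\tau_K]^k\,\|O'\|\\
&\qquad\le2^p\,[2(C\lambda+\Gamma)\tau_K]^k\,\|O'\|.
\end{split}
\end{equation*}
Both $\lambda\tau_K$ and $\Gamma\tau_K$ are $O(\lambda^{1/2})$, so the series converges geometrically.

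The terms that contain a dissipator sum to at most $C2^p\Gamma\tau_K\|O'\|$. The remaining terms are obtained from the signature by replacing each $y_i$ with $ir_{e(i)}[Y_i,\cdot\,]$ and reversing the order of the factors. For $k<K$ they therefore equal the ideal terms, whatever the values of the $r_e$. The error of one step is thus at most
\begin{equation}\label{eq:step}
C2^p\big[(C\lambda\tau_K)^K+\Gamma\tau_K\big]\|O'\|.
\end{equation}

Let $\Phi_j^\dagger$ and $\mathcal V_j^\dagger$ be the actual and ideal Heisenberg maps of step $j$. Let $O_j$ be $O$ evolved by the ideal steps that follow step $j$. Then
\begin{equation*}
\Phi^\dagger(O)-V^\dagger OV=\sum_j\Phi_1^\dagger\cdots\Phi_{j-1}^\dagger(\Phi_j^\dagger-\mathcal V_j^\dagger)(O_j).
\end{equation*}
The maps $\Phi_j^\dagger$ are contractions. The ideal steps act only inside disjoint triples, so $O_j$ is supported on at most $3|A|$ sites. There are $T/\tau_K\le C/\lambda$ steps. Summing Eq.~\eqref{eq:step} gives
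\begin{equation*}
C\,8^{|A|}\big[\lambda^{-1}(C\lambda^{1/2})^K+\Gamma T\big]\|O\|.
\end{equation*}
Since $K>\ln(1/\lambda)/(4a)$, this implies Eq.~\eqref{eq:main} for small $\lambda_0$.
\end{proof}

In a fixed circuit, the remaining error lies in a finite-dimensional Lie algebra. One more corrector then removes it completely.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
In this proof, constants may depend on the circuit and on $\epsilon$. The operators $\hat Y_i=-i\rho_{e(i)}Y_i$ generate a finite-dimensional real Lie algebra $\mathfrak g$. Choose a basis of $\mathfrak g$ consisting of nested commutators of length at most $k_0$. Fix a power of two $K\ge2k_0+2$ with $(1-2/K)^{-1}<1+\epsilon$.

Perform the three stages with steps of order $K$, and call the resulting unitary $U_0$. Each step differs from its ideal unitary by $O(\lambda^K)$, and there are $O(1/\lambda)$ steps.

Put $\mu=\lambda\beta\tau_K$. Ideally, a step of rate $\beta s$ on the letter $i$, with $|s|\le1$, gives $e^{s\mu\hat Y_i}$. For each basis commutator, the element
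\begin{equation*}
\mu^{-k}(\Ad e^{\mu\hat Y_{i_1}}-1)\cdots(\Ad e^{\mu\hat Y_{i_{k-1}}}-1)\,\mu\hat Y_{i_k}
\end{equation*}
lies in $\mathfrak g$ and converges to that commutator as $\mu\to0$. These elements thus form a basis for small $\lambda$. Expanding the products, every $b\in\mathfrak g$ can be written linearly as
\begin{equation*}
b=\sum_{W,i}s_{W,i}\,\mu\,W\hat Y_iW^{-1},\qquad\sum_{W,i}|s_{W,i}|=O(\lambda^{-k_0}\|b\|).
\end{equation*}
Here $W$ ranges over a fixed finite list of products of factors $e^{\mu\hat Y_j}$.

For $\|b\|\le\lambda^{2k_0}$, all $|s_{W,i}|$ are below one. We can then append the corrector $\prod_{W,i}We^{s_{W,i}\mu\hat Y_i}W^{-1}$, using one step of order $K$ for each exponential. Its duration is independent of $\lambda$, so $T\le(1+\epsilon)T_0$ for small $\lambda$. Let $U_1(b)$ be its actual unitary, and put
\begin{equation*}
F(b)=\log[U_1(b)U_0V^\dagger].
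\end{equation*}

By the Magnus expansion, the error of each step is the exponential of an element of $\mathfrak g$ of norm $O(\lambda^K)$. Moving these errors past the ideal factors conjugates them within $\mathfrak g$ and preserves their norms. Hence $U_1(b)U_0V^\dagger$ is a product of exponentials of elements of $\mathfrak g$ whose norms have a small sum. It follows that $F(b)\in\mathfrak g$ and
\begin{equation*}
F(b)-b=O(\lambda^{2-2k_0}\|b\|^2)+O(\lambda^{K-1})=O(\lambda^{2k_0+1}).
\end{equation*}
The function $F$ is continuous by Lemma \ref{lem:order}. For small $\lambda$, the map $b\mapsto b-F(b)$ sends the ball $\|b\|\le\lambda^{2k_0}$ in $\mathfrak g$ into itself. Brouwer's theorem gives a $b$ with $F(b)=0$, that is, $U_1(b)U_0=V$.
\end{proof}

We now compare these results with the findings of Ref.~\cite{baek}. That work observed a loss of accuracy in going from two to four qubits. Theorem \ref{thm:main} gives one bound for all $N$, and the bound is smaller than every power of $\lambda$. Theorem \ref{thm:exact} shows that, at weak enough coupling, the seven-element circuit of Ref.~\cite{baek} admits a gate with no coherent error at all. In neither case does the correction cost time at leading order.

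Moreover, the pulses of Theorem \ref{thm:main} need not be optimized again when the spectator couplings change. Removing an element amounts to setting its couplings to zero. A pulse designed for the full lattice therefore works unchanged on every sublattice that contains the active triples. This extends the leading-order robustness of Ref.~\cite{yang} to an order that grows as $\ln(1/\lambda)$.

Regarding resonances, conditions (i) and (ii) involve only single hopping or pair-creation events. No condition is placed on the many-body resonances, whose number grows with the order. Their effects appear as words in the signature and are cancelled along with all other words.

Lastly, we consider decoherence. A scheme of fixed order $K$ gives a bound of the form $\lambda^{K-1}+\Gamma/\lambda$, whose minimum over the coupling scales as $\Gamma^{1-1/K}$. In Eq.~\eqref{eq:main}, we may instead choose $\ln(1/\lambda)=\sqrt{\ln(1/\Gamma)/c_0}$. For small $\Gamma$, this yields
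\begin{equation}
1-F_{CZ}\le\Gamma\exp\big[C\sqrt{\ln(1/\Gamma)}\,\big]=\Gamma^{1-o(1)},
\end{equation}
uniformly in $N$. The total error then improves almost in proportion to the coherence time, although the couplings are always on.

\section{\label{sec:conclusion}Conclusion}

In this paper, we studied CZ gates in tunable-coupler circuits of arbitrary size under flux control. First, we proved that the coherent error per gate can be made at most $\exp[-c_0\ln^2(1/\lambda)]$, asymptotically at the speed of the resonant gate. Second, we showed that this requires no knowledge of the spectator couplings. Third, we proved that the coherent error of a fixed, known circuit can be made exactly zero at weak coupling.

These are weak-coupling theorems, and the constants in our proofs are very large. We do not claim that the construction improves on the simulated error of $10^{-4}$ at $r=0.02$ and 40~ns \cite{baek}, and we report no simulations. The construction assumes that the frequencies, anharmonicities, and active couplings are known exactly, and that every element is tunable. It uses flux tones at all channel frequencies, which reach 16~GHz in Table \ref{tab}. If the counter-rotating terms are dropped from the model, the same proof applies with the $\sigma=-1$ channels alone, which lie below 3.2~GHz. Finding short pulses of moderate order for present devices remains open. It is also open whether flux control can make the error arbitrarily small at fixed $\lambda$, uniformly in $N$.

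\end{document}
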